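# Ward's Method has Bounded Approximation Ratio in Dimension 3, but not in Dimension 14

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward's method clusters a set of points by repeatedly making the merge that increases the $k$-means cost the least. It has been open whether its approximation ratio is bounded in every fixed dimension. We show that it is bounded in dimensions 2 and 3, and that it can grow as a power of $k$ in dimension 14. In every fixed dimension, the ratio is $O(k^\lambda)$ for each $\lambda>\log_2(3/2)$. No exponent below $\log_2(3/2)$ works in all dimensions.

## I. Introduction

Clustering and vector quantization both replace a large set of points by a few representatives. One of the oldest and most widely used ways of doing so is Ward's method [1]. It starts from singletons and repeatedly merges the two clusters whose union increases the squared error the least. A single run yields a $k$-clustering for every $k$, and one would like to compare each of these with the optimal $k$-means clustering.

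The first worst-case analysis is due to Großwendt, Röglin and Schmidt [2]. They prove that the approximation ratio is at most 2 on well-separated inputs and is bounded on the line. They also give inputs in $\mathbb R^d$, with $k=2^d$, on which it is $\Omega((3/2)^d)$. This leaves open whether the ratio is bounded in each fixed dimension. For complete linkage, the analogous method for the radius and diameter objectives, it is bounded [3], [4]. For Ward's method we know of no earlier bound in terms of $k$ and $d$ alone, even in the plane.

We answer the question in the negative: in $\mathbb R^{14}$ the ratio can be $\Omega(k^{0.41})$. In contrast, we prove that it is bounded in $\mathbb R^2$ and $\mathbb R^3$. In every fixed dimension it is $O(k^\lambda)$ for each $\lambda>\log_2(3/2)\approx0.585$, and our lower bounds approach this exponent as the dimension grows. The ratio becomes bounded in every fixed dimension once the method may keep a fixed fraction of extra clusters. We do not determine whether the ratio is bounded for $4\le d\le13$, and our constants are large.

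Our starting point is the analysis by Kartowsky and Tal [5] of greedy merging for channel degrading, which builds on [6]. Among many letters, half are light, and sphere-packing forces two light letters to be close. This gives a summable power-law for the merge costs. In [5] the result is a bound that is tight for the worst input. We apply the argument at every location and scale, which lets us compare with the optimum of the given input. Volume arguments were used for complete linkage in [3], and a packing property of Ward's method appears in work on parallel algorithms [7]. Our lower bound modifies the example of [2] by reusing coordinates at well-separated scales, as in Assouad's embedding [8].

## II. Preliminaries

The input is a finite set $P\subset\mathbb R^d$ with weights $w_x>0$. Repeated points are represented by weights, since they are merged first and at no cost. For $A\subseteq P$, denote its weight by $w_A=w(A)$ and its weighted centroid by $\mu_A$. The cost of a partition of $P$ is $\sum_A\sum_{x\in A}w_x|x-\mu_A|^2$. Let $\mathrm{OPT}_k$ be the least cost of a partition into $k$ clusters. We write $\mathcal B(z,r)$ for a closed Euclidean ball.

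Merging clusters $A$ and $B$ increases the cost by
$$
\Delta(A,B)=\frac{w_Aw_B}{w_A+w_B}|\mu_A-\mu_B|^2=\min_{z}\left(w_A|\mu_A-z|^2+w_B|\mu_B-z|^2\right).\tag{1}
$$
Ward's method always merges a pair that minimizes $\Delta$, with ties broken arbitrarily. Let $\mathrm{Ward}_L$ be the cost of its partition into $L$ clusters. The standard Lance–Williams identity,
$$
\Delta(A\cup B,E)=\frac{(w_A+w_E)\Delta(A,E)+(w_B+w_E)\Delta(B,E)-w_E\Delta(A,B)}{w_A+w_B+w_E},\tag{2}
$$
shows that the costs of successive merges are non-decreasing.

We may therefore use merge cost as time. Let $\mathcal W_s$ be the partition reached after all merges of cost at most $s$, and let $N(s)\triangleq|\mathcal W_s|$. Exactly $(N(s)-L)^+$ of the first $|P|-L$ merges cost more than $s$. Hence,
$$
\mathrm{Ward}_L=\int_0^\infty (N(s)-L)^+\,ds.\tag{3}
$$
For $s>0$, define the *radius* of $A\in\mathcal W_s$ as $r_A\triangleq\sqrt{s/w_A}$. The time $s$ will be clear from the context. Distinct $A,B\in\mathcal W_s$ satisfy
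$$
\Delta(A,B)>s,\qquad\text{and so}\qquad|\mu_A-\mu_B|>\max(r_A,r_B).\tag{4}
$$

For $0\le t\le s$, the *$t$-pieces* of $A\in\mathcal W_s$ are the clusters of $\mathcal W_t$ contained in $A$. Scaling all weights, or all distances, does not change the run. To *normalize at $A$* is to scale so that $s=w_A=r_A=1$.

## III. Main results

By (3), our task is to bound the number of clusters in excess of $k$. The following theorem does so at a single time $s$, in terms of a count $X(s)$ whose integral is paid for by the optimum. Note that $\log_32>0.63$.

**Theorem 1.** *Fix $d$ and $3/5<\theta<\log_32$. There are constants $C$ and $K>1$ with the following property. For every input in $\mathbb R^d$, every run and every $k\le|P|$, there is a function $X\ge0$ with*
$$
\int_0^\infty X(s)\,ds\le C\cdot\mathrm{OPT}_k,\tag{5}
$$
*such that for all $s>0$,*
$$
N(s)\le X(s)+Ck,\tag{6}
$$
$$
N(s)-k\le X(s)+K^{-\theta}\,(N(s/K)-k).\tag{7}
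$$
*If $d\le3$, then also*
$$
N(s)-k\le X(s).\tag{8}
$$

Our approximation guarantees follow by iterating and integrating.

**Corollary 2.** *For $d\le3$, we have $\mathrm{Ward}_k\le C\cdot\mathrm{OPT}_k$ with an absolute constant $C$. For every $d$, every $\lambda>\log_2(3/2)$ and all $k\le L\le|P|$,*
$$
\mathrm{Ward}_L\le C_{d,\lambda}\left(\frac{L}{L-k+1}\right)^{\lambda}\mathrm{OPT}_k .
$$
*In particular, the ratio is $O(k^\lambda)$ for $L=k$, and $O(\delta^{-\lambda})$ for $L\ge(1+\delta)k$ and $0<\delta\le1$.*

*Proof.* The first claim follows from (3), (5) and (8).

For the second, choose $\theta$ so close to $\log_32$ that $(1-\theta)/\theta\le\lambda$. Put $\ell=L-k+1$. Let $J\ge0$ be the least integer with $CkK^{-J\theta}\le\ell/2$, so that $K^{J\theta}=O(L/\ell)$. Applying (7) $J$ times and then (6) gives
$$
N(s)-k\le\sum_{j=0}^{J}K^{-j\theta}X(s/K^j)+\frac{\ell}{2}.
$$
If $N(s)>L$, the left side is at least $\ell$, and is therefore at most twice the sum. By (3) and (5),
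$$
\mathrm{Ward}_L\le2C\sum_{j=0}^JK^{j(1-\theta)}\,\mathrm{OPT}_k=O\left((L/\ell)^{(1-\theta)/\theta}\right)\mathrm{OPT}_k.\qquad\blacksquare
$$

The next theorem shows that a power of $k$ is unavoidable.

**Theorem 3.** *Let $1<q<3/2$ and $d$ be such that $\chi\triangleq q^{d/2}\ge3$ and*
$$
\left(\frac{\chi-2}{\chi-1}\right)^2(1-\chi^{-2})>2(q-1).\tag{9}
$$
*For all large $n$ and $k=2^n$, there is an input in $\mathbb R^d$ with integer weights and $\mathrm{OPT}_k>0$ on which every run satisfies*
$$
\mathrm{Ward}_L\ge\frac{q-1}{q^2}\left(\frac{k}{L-k+1}\right)^{\log_2q}\mathrm{OPT}_k\qquad\text{for }k\le L\le 3k/2 .
$$

For $d=14$ and $q=4/3$ we have $\chi>7$, and (9) holds because $\frac{25}{36}\cdot\frac{48}{49}>\frac23$. The worst-case ratio is thus $\Omega(k^{\log_2(4/3)})$ in every dimension $d\ge14$. Moreover, every $q\in(1,3/2)$ is admissible once $d$ is large. So the threshold $\log_2(3/2)$ in Corollary 2 cannot be lowered.

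## IV. Proof of Theorem 1

We aim to give each cluster a private ball containing a fixed fraction of its weight. The $k$ optimal centers can meet only $k$ such balls, and the optimum pays for the rest.

The obstacle is a cluster whose points all lie next to much heavier clusters. We will see that such a cluster must break into pieces rapidly as time runs backwards, with exponent about $\log_32$. Sphere-packing limits this exponent to $d/(d+2)$, which is smaller than $\log_32$ exactly when $d\le3$.

Let $a\triangleq d/(d+2)$. Fix $\phi\in(\theta,\log_32)$ and let $\Lambda\triangleq2^{1/\phi}-2>1$. Fix $\epsilon>0$ so small that
$$
\epsilon<\min(1/2,\,1-a),\qquad16^\epsilon<\Lambda,\qquad(1-\epsilon)\phi>\theta.\tag{10}
$$
Let $p\triangleq2-2\epsilon\in(1,2)$ and $\beta\triangleq a/(1-\epsilon)<1$. The letter $C$ denotes constants that may change from line to line and depend only on parameters already fixed. Any further dependence is shown by a subscript.

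### A. Packing the light clusters

We begin with the argument of [5], in the form we need.

**Lemma 4.** *Suppose that $m$ clusters of $\mathcal W_s$ have total weight at most $M$, and that their centroids lie in a ball of radius $R$. Then $m\le1+C(MR^2/s)^a$.*

*Proof.* Assume $m\ge2$. At least $m/2$ of the clusters have weight at most $2M/m$, and hence radius at least $r=\sqrt{sm/(2M)}$. By (4), we have $r<2R$, and the balls of radius $r/2$ about their centroids are disjoint. These balls lie in a ball of radius $2R$. Thus $m/2\le(4R/r)^d$, which rearranges to the claim. $\blacksquare$

### B. A substitute for the variance

The variance of a cluster can be dominated by light, distant points. We therefore use a slightly lower moment. For a cluster $A$ occurring in the run, let
$$
U(A)\triangleq\sum_{x\in A}w_x|x-\mu_A|^p .
$$
By Jensen's inequality, every partition of $A$ into sets $B$ satisfies
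$$
\sum_Bw_B|\mu_B-\mu_A|^p\le U(A).\tag{11}
$$
If a merge of $B_1$ and $B_2$ has cost $b$, define its *size* as
$$
\sigma\triangleq b^{1-\epsilon}\min(w_{B_1},w_{B_2})^{\epsilon}.
$$
Let $u(A)$ be the total size of the merges that build $A$ from singletons.

**Lemma 5.** *Every cluster $A$ of the run satisfies $U(A)\le16^\epsilon u(A)$.*

*Proof.* This is an inequality of von Bahr–Esseen type [9]. We prove it because the constant must tend to 1 with $\epsilon\to0$.

The real function $\psi(y)=\operatorname{sgn}(y)|y|^{p-1}$ satisfies $|\psi(y+h)-\psi(y)|\le2^{2-p}|h|^{p-1}$. This follows from subadditivity when $y$ and $y+h$ have the same sign, and from concavity otherwise. Integration gives
$$
|y+h|^p\le|y|^p+p\psi(y)h+4^\epsilon|h|^p .
$$
Consider a merge $B=B_1\cup B_2$ inside $A$, and a unit vector $e$. Apply the inequality with $y=\langle\mu_B-\mu_A,e\rangle$ and $h=\langle\mu_{B_i}-\mu_B,e\rangle$, multiply by $w_{B_i}$, and sum over $i$. The linear terms cancel. Averaging over a uniformly random $e$ gives
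$$
\sum_iw_{B_i}|\mu_{B_i}-\mu_A|^p\le w_B|\mu_B-\mu_A|^p+4^\epsilon\sum_iw_{B_i}|\mu_{B_i}-\mu_B|^p.\tag{12}
$$
Let $B_2$ be the lighter part, let $\omega=w_{B_2}/w_B$, and let $b$ be the cost of the merge. Then $w_{B_1}|\mu_{B_1}-\mu_B|^2=\omega b$ and $w_{B_2}|\mu_{B_2}-\mu_B|^2=(1-\omega)b$. The last sum in (12) is therefore
$$
\sigma\left[(1-\omega)^\epsilon\omega^{1-2\epsilon}+(1-\omega)^{1-\epsilon}\right]\le\sigma\left[\omega^{1-2\epsilon}+(1-\omega)^{1-2\epsilon}\right]\le4^\epsilon\sigma .
$$
Summing (12) over all merges inside $A$ and telescoping proves the lemma. $\blacksquare$

Conversely, sphere-packing bounds the sizes in terms of a sublinear power of $U(A)$. The two bounds together control both quantities.

**Lemma 6.** *Let $A\in\mathcal W_s$. After normalizing at $A$, the merges inside $A$ satisfy $\sum\sigma^\alpha\le C_\alpha$ for every $\alpha>\beta$. Consequently, without normalizing,*
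$$
U(A)\le16^\epsilon u(A)\le Cs^{1-\epsilon}w_A^\epsilon=Cw_Ar_A^p.\tag{13}
$$

*Proof.* Normalize at $A$, translate so that $\mu_A=0$, and let $M=\max(1,U(A))$. For $t,\omega\in(0,1]$, let $n(t,\omega)$ count the merges inside $A$ that cost more than $t$ and whose two parts each weigh more than $\omega$.

By (11), the $t$-pieces $B$ with $|\mu_B|\ge R$ have total weight at most $M/R^p$. Call a $t$-piece *inner* if $|\mu_B|<R_*\triangleq(M/\omega)^{1/p}$. The other pieces weigh at most $\omega$ in total, so both parts of a counted merge contain an inner piece. Each counted merge thus reduces the number of clusters containing an inner piece. Hence $n(t,\omega)$ is at most the number of inner pieces.

Let $R_j=2^jM^{1/p}$ for $j\ge0$. Apply Lemma 4 to the ball $|\mu_B|<R_0$, with weight bound $1=M/R_0^p$. Apply it also to each shell $R_j\le|\mu_B|<2R_j$ with $R_j<R_*$, with weight bound $M/R_j^p$. Since $MR_j^{2\epsilon}/t\ge1$, the additive 1 is absorbed, and each count is at most $C(MR_j^{2\epsilon}/t)^a$. Summing the geometric series gives
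$$
n(t,\omega)\le C\left(\frac{MR_*^{2\epsilon}}{t}\right)^a=C\left(\frac{M}{t^{1-\epsilon}\omega^\epsilon}\right)^\beta .
$$
Group the merges by cost in $(t,2t]$ and lighter weight in $(\omega,2\omega]$, where $t,\omega\in\{1/2,1/4,\dots\}$. For $\alpha>\beta$ we obtain
$$
\sum\sigma^\alpha\le C_\alpha M^\beta\sum_{t,\omega}(t^{1-\epsilon}\omega^\epsilon)^{\alpha-\beta}\le C_\alpha M^\beta .
$$
With $\alpha=1$, Lemma 5 now gives $M\le CM^\beta$. Since $\beta<1$, it follows that $M\le C$, which proves the first claim. Taking $\alpha=1$ and undoing the normalization gives (13). $\blacksquare$

Only the first condition in (10) was used so far. We may thus replace $\epsilon$ by $\epsilon/2$, and get
$$
\sum_{x\in A}w_x|x-\mu_A|^{p'}\le Cw_Ar_A^{p'},\qquad p'\triangleq2-\epsilon>p.\tag{14}
$$

### C. Keeping clusters apart

Inequality (4) separates centroids, but we need to separate weight. Our first step is to show that two clusters cannot both be concentrated at the same point.

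**Lemma 7.** *For each $\tau\in(0,1)$ there is $g=g(\tau)>0$ such that, for all $s>0$ and $z\in\mathbb R^d$, at most one $A\in\mathcal W_s$ satisfies $w(A\cap\mathcal B(z,gr_A))\ge\tau w_A$.*

*Proof.* Say that $A$ *holds $z$ at time $t$* if some $t$-piece $B$ of $A$ has $w_B|\mu_B-z|^2\le t/2$. By (1) and (4), two clusters cannot hold $z$ at the same time. We will choose $\delta\in(0,1)$ and an integer $I$ as functions of $\tau$, and set $g=\delta^{I/2}$. It suffices to show that any $A$ as in the statement holds $z$ at more than half of the times $\delta^is$, $0\le i<I$. Normalize at $A$.

Let $g^2\le t\le1$. For $j\ge1$, consider the $t$-pieces $B$ with $2^j\sqrt t\le|\mu_B-z|<2^{j+1}\sqrt t$. By Lemma 4, there are at most $C4^{ja}$ of them. By (13), each has weight at most
$$
U(B)/(2^{j-1}\sqrt t)^p\le C4^{-j(1-\epsilon)}
$$
in $\mathcal B(z,g)$. Since $a<1-\epsilon$, there is $R=R(\tau)$ such that the pieces with $|\mu_B-z|>R\sqrt t$ have total weight at most $\tau/2$ in that ball. By Lemma 4, at most $C_\tau$ pieces remain. So some $t$-piece satisfies
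$$
w_B\ge\tau_1,\qquad|\mu_B-z|\le R\sqrt t,\tag{15}
$$
where $\tau_1=\tau_1(\tau)>0$. Neither $R$ nor $\tau_1$ depends on $g$.

For $0\le i<I$, let $B_i$ satisfy (15) at time $\delta^{i+1}$, and let $B_i'$ be the $\delta^i$-piece containing it. Put $\eta_i=w(B_i'\setminus B_i)$. Suppose that a point $x$ lies in both $B_i'\setminus B_i$ and $B_j'\setminus B_j$, with $i<j$. Then $B_j$ lies in the $\delta^{i+1}$-piece containing $x$, which is disjoint from $B_i$. Since these sets each weigh at least $\tau_1$, a point is counted in at most $1/\tau_1$ of the $\eta_i$. Thus $\sum_i\eta_i\le1/\tau_1$.

It follows that $\eta_i\le\delta$ for all but at most $1/(\tau_1\delta)$ indices. For such an index, Hölder's inequality and (13) give
$$
w_{B_i}|\mu_{B_i}-\mu_{B_i'}|=\Big|\sum_{x\in B_i'\setminus B_i}w_x(x-\mu_{B_i'})\Big|\le\delta^{1-1/p}U(B_i')^{1/p}\le C\delta^{1-1/p}\delta^{i/2}.
$$
Hence,
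$$
|\mu_{B_i'}-z|\le\left(R\sqrt\delta+C\delta^{1-1/p}/\tau_1\right)\delta^{i/2}.
$$
Choose $\delta$ so that the factor in parentheses is at most $1/2$. Since $w_{B_i'}\le1$, the cluster $A$ then holds $z$ at time $\delta^i$. Any $I>2/(\tau_1\delta)$ completes the proof. $\blacksquare$

We next deal with much heavier clusters. Given $\kappa\in(0,1)$ and $A\in\mathcal W_s$, define
$$
Z_A\triangleq\{\mu_E:E\in\mathcal W_s,\ r_E\le\kappa r_A\},
$$
$$
G_A\triangleq\{x\in A:|x-\mu_A|\le r_A/\kappa,\ \operatorname{dist}(x,Z_A)\ge\kappa r_A\},
$$
where the distance to the empty set is infinite. Given $K>1$, call $A$ *thin* if $d\le3$, or if $A$ has at most $K^\theta$ pieces at time $s/K$. The following lemma is where the dimension enters.

**Lemma 8.** *There is $K>1$ such that, for all sufficiently small $\kappa$, every thin cluster $A$ satisfies $w(G_A)\ge\kappa w_A$.*

*Proof.* The constants in this proof depend on neither $K$ nor $\kappa$. Normalize at $A$, and suppose that $w(G_A)<\kappa$.

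Let $T=\{x\in A:\operatorname{dist}(x,Z_A)\ge\kappa\}$. By (13) and Markov's inequality, $w(T)\le\kappa+C\kappa^p\le C\kappa$. Also, half of the weight of $A$ lies within distance $C$ of $\mu_A$. For small $\kappa$, it follows that $Z_A$ is non-empty and $\operatorname{dist}(\mu_A,Z_A)\le C$.

By (11) and (13), there is a constant $C_1$ such that every partition of a cluster $E\in\mathcal W_1$ has a part with centroid within $C_1r_E$ of $\mu_E$. Define
$$
h(x)=\operatorname{dist}(x,Z_A)+C_1\kappa,\qquad\xi=\sum_{x\in A}w_xh(x)^p .
$$
We have $h\le C\kappa$ on $A\setminus T$, and $h(x)\le C+|x-\mu_A|$ everywhere. Hölder's inequality and (14) give
$$
\xi\le C\kappa^p+C\kappa^{1-p/p'}.\tag{16}
$$
We will show that $\xi$ cannot be this small.

The function $h$ is 1-Lipschitz. By Minkowski's inequality and Lemma 5, every cluster $B\subseteq A$ of the run satisfies
$$
w_B^{1/p}h(\mu_B)\le(16^\epsilon u(B))^{1/p}+\xi^{1/p}.\tag{17}
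$$
By (4), $h(\mu_A)\ge1$. For small $\kappa$ we have $\xi^{1/p}\le1/2$, so $u(A)\ge16^{-\epsilon}2^{-p}\ge1/8$.

Now consider a merge $B=B_1\cup B_2$ inside $A$, of cost $b$ and size $\sigma$. The partition just before this merge refines $\mathcal W_1$. So for each $z\in Z_A$, it contains a cluster $E'$, disjoint from $A$, with centroid within $C_1\kappa$ of $z$. The greedy rule gives
$$
b\le\Delta(B_i,E')\le w_{B_i}|\mu_{B_i}-\mu_{E'}|^2 .
$$
Thus $h(\mu_{B_i})\ge\sqrt{b/w_{B_i}}$, and (17) yields
$$
\sigma^{1/p}\le(16^\epsilon u(B_i))^{1/p}+\xi^{1/p},\qquad i=1,2.
$$
By (10), we may fix $\eta\in(0,1)$ with $16^\epsilon\le\Lambda(1-\eta)^p$. Call the merge *small* if $\sigma\le\xi/\eta^p$. If it is not small, then $\sigma\le\Lambda\min(u(B_1),u(B_2))$.

For $y\ge y'\ge0$ we have $(y+(1+\Lambda)y')^\phi\le y^\phi+(y')^\phi$. Indeed, equality holds at $y=y'$ by the definition of $\Lambda$, and the left side minus the right side is non-increasing in $y$. Since $u(B)=u(B_1)+u(B_2)+\sigma$, a merge that is not small satisfies
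$$
u(B)^\phi\le u(B_1)^\phi+u(B_2)^\phi .
$$
A small merge satisfies the same inequality with $\sigma^\phi$ added on the right. Hence, for every $t\in[0,1]$,
$$
\frac18\le u(A)^\phi\le\sum_{t\text{-pieces }B\text{ of }A}u(B)^\phi+\sum_{\substack{\text{small merges in }A\\\text{of cost}>t}}\sigma^\phi.\tag{18}
$$

If $d\le3$, take $t=0$, so that the first sum vanishes. Here $a\le3/5<\theta$, so $\beta<\phi$ by (10). Lemma 6 with $\alpha=(\beta+\phi)/2$ bounds the second sum by $C\xi^{\phi-\alpha}$. This contradicts (16) for small $\kappa$, whatever the value of $K$.

If $d>3$, take $t=1/K$. Each sum has at most $K^\theta$ terms, and $u(B)\le CK^{-(1-\epsilon)}$ by (13). The right side of (18) is therefore at most
$$
CK^{\theta-(1-\epsilon)\phi}+CK^\theta\xi^\phi .
$$
By (10), we can fix $K$ so that the first term is at most $1/16$. For small $\kappa$, we again contradict (16). $\blacksquare$

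From now on, $K$ and $\kappa$ are fixed as in Lemma 8. Using (13), we take $\kappa$ small enough that every $A\in\mathcal W_s$ has at least half of its weight in $\mathcal B(\mu_A,r_A/\kappa)$.

### D. Private balls

Let $\gamma\in(0,1/2)$. Call $z\in A$ an *anchor* of $A\in\mathcal W_s$ if
$$
|z-\mu_A|\le r_A/\kappa\qquad\text{and}\qquad w(A\cap\mathcal B(z,\gamma r_A))\ge\gamma^{d+1}w_A .
$$
The ball $\mathcal B(\mu_A,r_A/\kappa)$ can be covered by $C\gamma^{-d}$ sets of diameter at most $\gamma r_A$. If one of these sets contains a non-anchor from that ball, its intersection with $A$ weighs less than $\gamma^{d+1}w_A$. Therefore,
$$
w\big(\{x\in A\cap\mathcal B(\mu_A,r_A/\kappa):x\text{ is not an anchor}\}\big)\le C\gamma w_A.\tag{19}
$$

**Lemma 9.** *For all sufficiently small $\gamma$ and all $s>0$, the thin clusters $A\in\mathcal W_s$ have anchors $z_A$ for which the balls $\mathcal B(z_A,2\gamma r_A)$ are pairwise disjoint.*

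*Proof.* Choose the points $z_A\in G_A$ independently, with probabilities proportional to weight. Denote the law of $z_A$ by $\pi_A$. The bad events are that a point $z_A$ is not an anchor, and that two of the balls meet. By Lemma 8 and (19), an event of the first kind has probability at most $C\gamma$.

Consider distinct thin clusters $A,B$ with $r_B\le r_A$. Their balls can meet only if $|z_A-z_B|\le4\gamma r_A$. Call them *neighbors* if
$$
r_B>\kappa^2r_A/2\qquad\text{and}\qquad|\mu_A-\mu_B|\le3r_A/\kappa .
$$
If the first condition fails, then $\mu_B\in Z_A$, and so $|z_A-z_B|\ge\kappa r_A-r_B/\kappa\ge\kappa r_A/2$. If the second fails, then $|z_A-z_B|>r_A/\kappa$. Hence, for $\gamma<\kappa/8$, only the balls of neighbors can meet.

All neighbors of a cluster $A$ have centroids within $6r_A/\kappa^3$ of $\mu_A$. By (4), these centroids are more than $\kappa^2r_A/2$ apart. Comparing volumes shows that $A$ has at most $C$ neighbors. So each bad event shares a random variable with at most $D$ others, where $D$ does not depend on $\gamma$.

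Let $A,B$ be neighbors with $r_B\le r_A$, and let $\tau\in(0,1)$. Tile space by half-open cubes $Q$ of side $4\gamma r_A$, and write $3Q$ for the concentric cube of three times the side. If $\gamma$ is small in terms of $\tau$, each $3Q$ lies in a ball of radius $g(\tau)r_B$. Lemmas 7 and 8 then give $\min(\pi_A(3Q),\pi_B(3Q))\le\tau/\kappa$. The two balls meet with probability at most
$$
\sum_Q\pi_A(3Q)\pi_B(3Q)\le\frac\tau\kappa\sum_Q\big(\pi_A(3Q)+\pi_B(3Q)\big)=\frac{2\cdot3^d\tau}{\kappa}.
$$
Choose $\tau$, and then $\gamma$, so that every bad event has probability at most $1/(e(D+1))$. The Lovász local lemma [10, Ch. 5] states that events with this probability bound, each mutually independent of all but at most $D$ of the others, can be avoided simultaneously. $\blacksquare$

We now fix $\gamma$ as in Lemma 9, with $3\gamma\le g(1/4)$. By (19), we may also require that the anchors of every cluster carry at least a quarter of its weight.

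### E. Charging the optimum

Let $\Gamma$ be the set of centroids of an optimal partition into $k$ clusters. We refer to its points as *centers*. With $\rho(x)\triangleq\operatorname{dist}(x,\Gamma)$, we have $\sum_xw_x\rho(x)^2\le\mathrm{OPT}_k$.

Call $A\in\mathcal W_s$ *exposed* if it has an anchor $z$ with $\rho(z)>2\gamma r_A$. Let $X(s)$ be the number of exposed clusters, which is a step function of $s$. A further use of sphere-packing bounds its integral.

**Lemma 10.** *The function $X$ satisfies (5).*

*Proof.* For a dyadic cube $Q$ of side $\ell_Q$, let $M_Q$ be the weight of the points $x\in P\cap3Q$ with $\rho(x)\ge\ell_Q/2$. Put $E_Q=M_Q\ell_Q^2$. Each point lies in $3^d$ tripled cubes of each side length, so
$$
\sum_QE_Q\le3^d\sum_xw_x\sum_{j\in\mathbb Z:\,2^j\le2\rho(x)}4^j\le C\cdot\mathrm{OPT}_k .
$$

Given an exposed cluster $A$, choose an anchor $z$ with $\rho(z)>2\gamma r_A$. Assign $A$ to the dyadic cube $Q\ni z$ with $\ell_Q\le\rho(z)<2\ell_Q$. Then $\gamma r_A<\ell_Q$. The ball $\mathcal B(z,\gamma r_A)$ lies in $3Q$, and $\rho\ge\ell_Q/2$ on it.

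Consequently, the clusters assigned to $Q$ at time $s$ have total weight at most $M_Q/\gamma^{d+1}$. Their centroids lie within $\ell_Q/(\gamma\kappa)$ of $Q$. By Lemma 4, they number at most $1+C(E_Q/s)^a$. If there is any such cluster $A$, then $s=w_Ar_A^2\le E_Q/\gamma^{d+3}$. Since $a<1$,
$$
\int_0^\infty X(s)\,ds\le\sum_Q\int_0^{E_Q/\gamma^{d+3}}\big(1+C(E_Q/s)^a\big)\,ds\le C\sum_QE_Q.\qquad\blacksquare
$$

The next lemma counts the remaining clusters, whether or not they are thin.

**Lemma 11.** *At most $Ck$ clusters of $\mathcal W_s$ are not exposed.*

*Proof.* Suppose that $A$ is not exposed. Let $\Gamma_A$ be the set of centers within $(1+1/\kappa)r_A$ of $\mu_A$. Every anchor of $A$ lies within $2\gamma r_A$ of $\Gamma_A$. Let $D_A$ be the diameter of $\Gamma_A$.

If $D_A\le\gamma r_A$, then for any $c\in\Gamma_A$, the ball $\mathcal B(c,3\gamma r_A)$ contains a quarter of the weight of $A$. By Lemma 7, there are at most $k$ such clusters.

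For the other clusters, $\gamma r_A<D_A\le Cr_A$. List the centers in farthest-first order [11]. That is, $c_1$ is arbitrary, and $c_j$ is a center at the greatest distance $\delta_j$ from its predecessors. With $\delta_1=\infty$, the sequence $\delta_j$ is non-increasing. Hence every center lies within $D_A/3$ of the set $\{c_j:\delta_j>D_A/3\}$.

Apply this to two points of $\Gamma_A$ at distance $D_A$. We obtain distinct centers $c_i,c_j$, with $i<j$, such that
$$
D_A/3<\delta_j\le|c_i-c_j|\le2D_A,\qquad|\mu_A-c_j|\le Cr_A .
$$
Charge $A$ to $c_j$. The clusters charged to $c_j$ have radii at least $\delta_j/C$ and centroids within $C\delta_j$ of $c_j$. By (4) and a comparison of volumes, there are at most $C$ of them. $\blacksquare$

*Proof of Theorem 1.* Lemmas 10 and 11 give (5) and (6). Let $F(s)$ be the number of clusters of $\mathcal W_s$ that are not thin. At most $k$ of the disjoint balls in Lemma 9 contain a center. Every other ball belongs to an exposed cluster. Thus,
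$$
N(s)-k\le X(s)+F(s).
$$
For $d\le3$ we have $F=0$, which gives (8). In general, a cluster that is not thin has more than $K^\theta$ pieces at time $s/K$, and every cluster has at least one. Therefore,
$$
N(s/K)-k\ge N(s)-k+(K^\theta-1)F(s)\ge K^\theta\big(N(s)-k-X(s)\big),
$$
which is (7). $\blacksquare$

## V. Proof of Theorem 3

As in [2], we place a heavy point next to each of $k$ light points, and arrange for the light points to merge only with one another. The example in [2] uses a new coordinate for each round of merges. Ours cycles through $d$ coordinates.

### A. The input

Let $e_0,\dots,e_{d-1}$ be the standard basis, and define $v_i\triangleq q^{i/2}e_{i\bmod d}$ for $i\in\mathbb Z$. For each $y\in\{\pm1\}^n$, the input contains

- a *light* point $\sum_{i=1}^ny_iv_i$, of weight 1;
- a *heavy* point $\sum_{i=1}^ny_iv_i+\sum_{i=1-d}^0v_i$, of weight $3^n$.

Pairing each light point with its heavy point gives
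$$
\mathrm{OPT}_k\le k\sum_{i=1-d}^0q^i<\frac{kq}{q-1}.\tag{20}
$$

For $1\le j\le n+1$, a *$j$-block* is a set of $2^{j-1}$ light points that share the signs $y_j,\dots,y_n$. Its centroid is $\sum_{i\ge j}y_iv_i$. Two $j$-blocks are *siblings* if their shared signs differ only in $y_j$.

**Lemma 12.** *Let $n$ be large and $1\le j\le n$. In the partition into $j$-blocks and single heavy points, merging siblings costs $(2q)^j$, and every other merge costs strictly more.*

*Proof.* Let $\nu=1-\sum_{m\ge1}\chi^{-m}=(\chi-2)/(\chi-1)$. Consider a finite sum $\sum_lc_lv_l$ and one residue class modulo $d$. Suppose that the last non-zero coefficient $c_i$ in this class also has the largest modulus in it. Summing a geometric series shows that the corresponding coordinate has modulus at least
$$
\nu|c_i|q^{i/2}.\tag{21}
$$

First consider two $j$-blocks. Their centroids differ by $\sum_{l\ge j}c_lv_l$, with $c_l\in\{0,\pm2\}$. Let $i$ be the last index with $c_i\ne0$.

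- If $i=j$, the blocks are siblings. Their distance is $2q^{j/2}$, and the merge costs $2^{j-2}\cdot4q^j=(2q)^j$.
- If $j<i<j+d$, coordinate $i\bmod d$ has only one non-zero term. The distance is at least $2q^{i/2}>2q^{j/2}$.
- If $i\ge j+d$, then (21) bounds the distance from below by $2\nu\chi q^{j/2}>2q^{j/2}$, since $\chi\ge3$.

Next consider two heavy points. These are translates of light points, so the case $j=1$ shows that they are more than 2 apart. Merging them costs more than $2\cdot3^n>(2q)^j$.

Finally, consider a heavy point and a $j$-block. The difference between the point and the block's centroid has coefficients $\pm1$ at the indices $1-d,\dots,j-1$. At the indices $j,\dots,n$, its coefficients lie in $\{0,\pm2\}$. So (21) applies to every residue class, and the squared distance is at least
$$
\nu^2\sum_{i=j-d}^{j-1}q^i=\frac{\nu^2(1-\chi^{-2})}{q-1}\,q^j .
$$
By (1), the merge costs at least
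$$
\frac{1}{1+(2/3)^n}\cdot\frac{\nu^2(1-\chi^{-2})}{2(q-1)}\cdot(2q)^j .
$$
By (9), this exceeds $(2q)^j$ for large $n$, uniformly in $j$. $\blacksquare$

### B. The run

*Proof of Theorem 3.* The case $j=1$ of Lemma 12 shows that the $2k$ input points are distinct, so $\mathrm{OPT}_k>0$.

The run starts at the partition into 1-blocks and heavy points. Suppose that it has reached the partition into $j$-blocks and heavy points, with $j\le n$. By Lemma 12, it merges two siblings. By (2), the new cluster has merge cost greater than $(2q)^j$ with every other cluster. The same reasoning applies to each remaining pair of siblings. So the run merges all $2^{n-j}$ pairs, at total cost $kq^j$, and reaches the partition into $(j+1)$-blocks and heavy points. By induction,
$$
\mathrm{Ward}_{k+2^{n-j}}\ge kq^j,\qquad1\le j\le n .
$$

Given $k\le L\le3k/2$, take the largest $j\in\{1,\dots,n\}$ with $2^{n-j}\ge L-k$. Then $2^{n-j}\le2(L-k+1)$, and so
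$$
\mathrm{Ward}_L\ge kq^j\ge\frac kq\left(\frac{k}{L-k+1}\right)^{\log_2q}.
$$
Comparing with (20) completes the proof. $\blacksquare$
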